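\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\size}{\mathrm{Size}}
\newcommand{\dist}{\mathrm{dist}}

\title[Bilinear Rubio de Francia by comparing areas]{A short proof of the bilinear Rubio de Francia inequality for non-smooth squares}
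\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bilinear Fourier multipliers, orthogonality, variation norms}
\subjclass{42A45}

\begin{document}

\begin{abstract}
Let $\Omega$ be a collection of disjoint rectangles in the frequency plane, with sharp bilinear projections $\pi_\omega$. By comparing areas, we show that
\[ \Big(\sum_{\omega\in\Omega}|\pi_\omega(f,g)|^r\Big)^{1/r} \]
is at most the product of an $r$-variation of the Fourier integrals of $f$ and one of $g$, pointwise and with constant $1$. The theorem of Bernicot and Vitturi for dyadic squares then follows from H\"older's inequality and the variational Carleson theorem, one of the inputs of their proof. It extends to all rectangles and all $r'<p,q<\infty$. We also prove the linear estimate needed for their theorem from classical facts, so that no form of Carleson's theorem has to be assumed.
\end{abstract}

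\maketitle

\section{Introduction}

Let $\pi_I$ be the Fourier projection onto an interval $I$, given by $\widehat{\pi_If}=\one_I\widehat f$. Rubio de Francia \cite{RdF} discovered that one half of the Littlewood--Paley inequality needs no lacunarity: for any disjoint intervals $I_j$, the square function $(\sum_j|\pi_{I_j}f|^2)^{1/2}$ is bounded on $L^p(\R)$ when $2\le p<\infty$. In bilinear analogues the intervals are replaced by disjoint subsets of the plane. Strips are treated in \cite{Lacey}, \cite{Bernicot} and recently in \cite{BernicotStrips}; our subject is squares and rectangles.

Throughout, intervals have the form $[a,b)$ with $a<b$ real, and a rectangle is a product $\omega=\omega_1\times\omega_2$ of two intervals. In particular, rectangles with disjoint interiors are disjoint. We write $\cD$ for the family of dyadic intervals. Given a collection $\Omega$ of disjoint rectangles, put
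\[ \pi_\omega(f,g):=\pi_{\omega_1}f\cdot\pi_{\omega_2}g,\qquad
T^r_\Omega(f,g):=\Big(\sum_{\omega\in\Omega}|\pi_\omega(f,g)|^r\Big)^{1/r}. \]
Benea and Bernicot \cite{BB} bounded the version of $T^r_\Omega$ with smooth cutoffs to squares. For sharp cutoffs, Bernicot and Vitturi obtained the following.

\begin{theorem}[\cite{BV}]\label{thm:main}
Let $r>2$, $r'<p,q<r$ and $1/s=1/p+1/q$, so that $r'/2<s<r/2$. For every collection $\Omega$ of disjoint dyadic squares and all $f\in L^p(\R)$, $g\in L^q(\R)$,
\begin{equation}\label{eq:main}
\|T^r_\Omega(f,g)\|_{L^s}\lesssim_{p,q,r}\|f\|_{L^p}\|g\|_{L^q}.
\end{equation}
\end{theorem}

The proof in \cite{BV} takes as given the Carleson--Hunt theorem and the variational Carleson theorem of \cite{OSTTW}. On top of these it runs a time-frequency analysis of a trilinear form, with rows, columns, three sizes and three energies, followed by multilinear vector-valued interpolation. The sequel \cite{BV2} reaches dyadic rectangles, in the same range, by the same scheme. We know of no other proof. Our purpose is to show that no bilinear analysis is needed. Two examples suggest why.

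\begin{example}\label{ex:product}
If $\Omega$ is the product of two families of disjoint intervals, then $T^r_\Omega(f,g)$ is the product of an $\ell^r$ sum for $f$ and an $\ell^r$ sum for $g$.
\end{example}

\begin{example}\label{ex:area}
Suppose that the rectangles lie in $[0,A)\times[0,B)$, and that at some point $x$ we have $|\pi_{\omega_1}f(x)|^r\le|\omega_1|$ and $|\pi_{\omega_2}g(x)|^r\le|\omega_2|$ for all $\omega\in\Omega$. Then $T^r_\Omega(f,g)(x)^r$ is at most the total area of the rectangles, hence at most $AB$, however they are arranged.
\end{example}

A monotone change of each frequency variable, depending on $x$, always puts us in the situation of Example \ref{ex:area}. The result is a factorization like that of Example \ref{ex:product}. For a countable family $\cI$ of intervals, which may overlap, define
\[ V^r_{\cI}f(x):=\sup_{\cI'}\Big(\sum_{I\in\cI'}|\pi_If(x)|^r\Big)^{1/r}, \]
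where, here and below, $\cI'$ runs over the finite subfamilies of $\cI$ whose members are pairwise disjoint.

\begin{theorem}\label{thm:pointwise}
Let $\Omega$ be a collection of disjoint rectangles with sides in $\cI$. Let $0<r<\infty$, and let $f\in L^p$, $g\in L^q$ with $1<p,q<\infty$. Then, almost everywhere,
\begin{equation}\label{eq:pointwise}
T^r_\Omega(f,g)\le V^r_{\cI}f\cdot V^r_{\cI}g.
\end{equation}
\end{theorem}

Together with \cite{OSTTW} this gives Theorem \ref{thm:main} at once. It also gives the larger range proposed in the introduction of \cite{BV}, with no dyadic or separation hypothesis.

\begin{corollary}\label{cor:full}
Estimate \eqref{eq:main} holds for every collection of disjoint rectangles whenever $r>2$, $r'<p,q<\infty$ and $1/s=1/p+1/q$.
\end{corollary}

\begin{remark}
Reparametrizing a path by its accumulated $r$-variation is a standard device; see the discussion of controls in \cite[Chapter 5]{FVbook}. In the language of \cite{FV}, \eqref{eq:pointwise} is a bound for the controlled $r$-variation of a tensor product. What appears to be new is its use for $T^r_\Omega$. The closest pointwise bounds we know are \cite[Example 2]{BV}, for grid-like collections and with a loss of $(\#\Omega)^{1/(2r)}$, and the bound by H\"older's inequality for squares along the diagonal noted in \cite{DMT}.
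\end{remark}

Section \S\ref{sec:proof} contains the whole proof for a reader who accepts \cite{OSTTW}, as \cite{BV} does. So that no difficulty is left inside that citation, \S\ref{sec:linear} proves directly the one linear estimate that Theorem \ref{thm:main} requires. We close with an application in \S\ref{sec:application}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The pointwise estimate}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
We may assume that $\Omega$ is finite and that $\cI$ consists of its sides. Fix $x$ and set, for $t\in\R$,
\[ \mu(t):=\max\Big\{\sum_{I\in\cI'}|\pi_If(x)|^r \;:\; I\subset(-\infty,t)\text{ for all }I\in\cI'\Big\}, \]
the empty family being allowed. Define $\nu$ in the same way from $g$. These functions are nondecreasing, with values in $[0,A]$ and $[0,B]$ respectively, where $A:=V^r_{\cI}f(x)^r$ and $B:=V^r_{\cI}g(x)^r$. An interval $[a,b)\in\cI$ can be added to any disjoint family lying in $(-\infty,a)$. Therefore
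\begin{equation}\label{eq:control}
|\pi_{[a,b)}f(x)|^r\le\mu(b)-\mu(a),
\end{equation}
and likewise for $g$ and $\nu$. To $\omega=[a,b)\times[c,d)\in\Omega$ associate the possibly empty set
\[ \widetilde\omega:=[\mu(a),\mu(b))\times[\nu(c),\nu(d))\subset[0,A)\times[0,B). \]
If two rectangles are disjoint, then in one of the two coordinates one of them ends no later than the other begins. Nondecreasing maps preserve this property, so the sets $\widetilde\omega$ are pairwise disjoint. By \eqref{eq:control},
\[ \sum_{\omega\in\Omega}|\pi_{\omega_1}f(x)|^r|\pi_{\omega_2}g(x)|^r\le\sum_{\omega\in\Omega}\mathrm{area}(\widetilde\omega)\le AB. \qedhere \]
\end{proof}

\subsection{Conclusion of the proof}
What remains is a statement about a single function, in which $\Omega$ plays no part.

\begin{proposition}\label{prop:linear}
If $r>2$ and $r'<p<r$, then $\|V^r_{\cD}f\|_{L^p}\lesssim_{p,r}\|f\|_{L^p}$.
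\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:pointwise}, H\"older's inequality (valid also for $s<1$) and Proposition \ref{prop:linear},
\[ \|T^r_\Omega(f,g)\|_{L^s}\le\|V^r_{\cD}f\|_{L^p}\|V^r_{\cD}g\|_{L^q}\lesssim\|f\|_{L^p}\|g\|_{L^q}. \qedhere \]
\end{proof}

Proposition \ref{prop:linear} is proved in \S\ref{sec:linear}. It is also a special case of \cite[Theorem 1.2]{OSTTW}, which states that for $r>2$, $r'<p<\infty$ and Schwartz functions $f$,
\[ \Big\|\sup_{K}\sup_{\xi_0<\dots<\xi_K}\Big(\sum_{k=1}^K|\pi_{[\xi_{k-1},\xi_k)}f|^r\Big)^{1/r}\Big\|_{L^p}\lesssim_{p,r}\|f\|_{L^p}. \]
Indeed, the function inside the norm dominates every $V^r_{\cI}f$. For finite $\cI$ the operator $V^r_{\cI}$ is continuous on $L^p$ by M.~Riesz's theorem, so the uniform bound for $V^r_\cI$ extends to all $f\in L^p$. Monotone convergence extends it to countable $\cI$. Using this bound in the proof above, with $\cI$ the family of sides of $\Omega$, gives Corollary \ref{cor:full}.

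\section{A direct proof of the linear estimate}\label{sec:linear}

We now prove Proposition \ref{prop:linear} without \cite{OSTTW} or the Carleson--Hunt theorem. Let $M$ be the uncentred Hardy--Littlewood maximal operator, and let $M_uf:=(M|f|^u)^{1/u}$. We shall show that for $r>2$, $1<u\le2$, $f\in L^2$ and $\lambda>0$,
\begin{equation}\label{eq:local}
\int_{\{M_uf\le\lambda\}}(V^r_{\cD}f)^r\lesssim_{r,u}\lambda^{r-2}\|f\|_{L^2}^2 .
\end{equation}
By monotone convergence we may replace $\cD$ by a finite $\cI\subset\cD$, and the domain of integration by a bounded measurable subset $G$ of it.

Up to a unimodular factor, each half of $\pi_If$ turns out to be an average of Haar martingales. This removes all tails, and one stopping time then suffices. The ingredients are known. Averaging over grids to pass to Haar functions is in the spirit of Petermichl \cite{Petermichl}. The idea behind Lemma \ref{lem:cover}, that one tree accounts for a given point and frequency, is explained in \cite[\S4]{Demeter} and used in \cite{DLTT}. Lemma \ref{lem:size} is the usual size bound (cf.\ \cite{MS}), and Lemma \ref{lem:decomposition}, with its proof, is the energy lemma of Lacey and Thiele \cite{LT}. For a recent short proof of Carleson's theorem itself by pointwise arguments, see \cite{FK}.

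For an interval $R$ with left endpoint $a_R$ and a function $\varphi$, write
\[ \varphi_R(x):=\varphi\Big(\frac{x-a_R}{|R|}\Big). \]
Let $h:=\one_{[0,1/2)}-\one_{[1/2,1)}$ and $w(x):=(1+\dist(x,[0,1]))^{-3}$. Besides the maximal theorem and Marcinkiewicz interpolation, we use three textbook facts (see for instance \cite{MS}). Let $\cG$ be a translate of $\cD$, let $(b_R)_{R\in\cG}$ be finitely supported, and for $Q\in\cG$ put $S_Qb:=(\sum_{R\subset Q}|b_R|^2\one_R)^{1/2}$.
\begin{enumerate}[(a)]
\item (Doob, Paley.) For $1<t<\infty$,
\[ \Big\|\sup_{\ell>0}\Big|\sum_{R\subset Q,\ |R|\ge\ell}b_Rh_R\Big|\Big\|_{L^t}\lesssim_t\|S_Qb\|_{L^t}. \]
\item (John--Nirenberg.) For $1<t<\infty$,
\[ \sup_Q|Q|^{-1/t}\|S_Qb\|_{L^t}\sim_t\sup_Q|Q|^{-1/2}\|S_Qb\|_{L^2}. \]
\item (Littlewood--Paley.) If $b_R=|R|^{-1}\langle F,\varphi^R\rangle$, where $\int\varphi^R=0$ and $|\varphi^R|+|R||(\varphi^R)'|\lesssim w_R$, then $\|S_Qb\|_{L^t}\lesssim_t\|F\|_{L^t}$ for $1<t\le2$.
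\end{enumerate}

\subsection{Discretization}
Choose a smooth real function $\chi$ with $\chi=1$ on $(-\infty,1/3]$ and $\chi(\xi)+\chi(1-\xi)=1$. Then $\psi(\xi):=\chi(\xi)-\chi(2\xi)$ is supported in $[1/6,2/3]$, and by telescoping
\[ \one_{(0,1)}(\xi)=\sum_{k\ge0}\psi(2^k\xi)+\sum_{k\ge0}\psi(2^k(1-\xi)). \]
For $I,J\in\cD$ write $J\sqsubseteq I$ if $J\subset I$ and $a_J=a_I$. Let $\psi_J(D)$ be the Fourier multiplier with symbol $\psi_J$. For $I=[a,b)\in\cD$ and $I^*:=[-b,-a)\in\cD$, the last identity gives
\[ \pi_If=\pi^-_If+\overline{\pi^-_{I^*}\overline f},\qquad\text{where}\quad\pi_I^-f:=\sum_{J\sqsubseteq I}\psi_J(D)f, \]
the series converging unconditionally in $L^2$. Since $|\overline f|=|f|$, it suffices to prove \eqref{eq:local} with $\pi_I^-$ in place of $\pi_I$. Split the series into three according to $\log_2|J|$ modulo $3$, and truncate. By Fatou's lemma we may thus restrict $J$ to a finite family $\cJ\subset\cD$ in which all ratios of lengths are powers of $8$, provided that our bounds do not depend on $\cJ$.

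The function $\widehat h(\xi)=(1-e^{-\pi i\xi})^2/(2\pi i\xi)$ has no zero in $[1/6,2/3]$, so we can define a Schwartz function $\phi$ by $\overline{\widehat\phi}=\psi/\widehat h$. Let $L:=\max_{J\in\cJ}|J|^{-1}$, and for $0\le\theta<L$ let $\cG:=\cD+\theta$.

\begin{definition}
A \emph{tile} is a product $P=Q_P\times J_P$ with $Q_P\in\cG$, $J_P\in\cJ$ and $|Q_P||J_P|=1$. For $P=Q\times J$ we set
\[ \Phi_P(x):=e^{2\pi ia_Jx}\phi_Q(x),\qquad c_P:=|Q|^{-1}\langle f,\Phi_P\rangle. \]
We denote by $J^\flat$ the leftmost eighth of $J$ and put $J^\sharp:=J\setminus J^\flat$. Thus $\widehat{\Phi_P}$ is supported in $J_P^\sharp$.
\end{definition}

Fix $J\in\cJ$ and let $\ell=|J|^{-1}$. As $L/\ell$ is an integer,
\begin{align*}
\frac1L\int_0^L\sum_{P:\,J_P=J}c_Ph_{Q_P}(x)\ud\theta
&=\frac1{\ell^2}\iint f(z)e^{-2\pi ia_Jz}\,\overline{\phi\Big(\frac{z-y}{\ell}\Big)}\,h\Big(\frac{x-y}{\ell}\Big)\ud z\ud y\\
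&=e^{-2\pi ia_Jx}\,\psi_J(D)f(x),
\end{align*}
because the two convolutions together have symbol $\overline{\widehat\phi(\ell\xi)}\,\widehat h(\ell\xi)=\psi(\ell\xi)$. The factor $e^{-2\pi ia_Jx}$ is the same for all $J\sqsubseteq I$, so it disappears when we sum over these $J$ and take the modulus. For a finite set of tiles $\P$, define
\[ W_{\P}(x):=\sup_{\cI'}\Big(\sum_{I\in\cI'}\Big|\sum_{P\in\P:\,J_P\sqsubseteq I}c_Ph_{Q_P}(x)\Big|^r\Big)^{1/r}. \]
On $G$ only the finite set $\P_G$ of tiles with $Q_P\cap G\neq\emptyset$ contributes. By Minkowski's inequality, \eqref{eq:local} will follow once we show, uniformly in $\theta$, that
\begin{equation}\label{eq:model}
\|W_{\P_G}\|_{L^r}\lesssim\lambda^{1-2/r}\|f\|_{L^2}^{2/r}.
\end{equation}
From now on $\theta$ is fixed and all sets of tiles are finite.

\subsection{Trees and size bounds}

\begin{definition}
A \emph{top} is a pair $(Q,\xi)\in\cG\times\R$. It \emph{covers} the tile $P$ if $Q_P\subset Q$ and $\xi\in J_P$. Its \emph{tree} in $\P$ is
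\[ \P(Q,\xi):=\{P\in\P : Q_P\subset Q,\ \xi\in J_P^\flat\}, \]
and
\[ \size(\P):=\sup_{(Q,\xi)}\Big(\frac1{|Q|}\sum_{P\in\P(Q,\xi)}|c_P|^2|Q_P|\Big)^{1/2}. \]
\end{definition}

Clearly $|c_P|\le\size(\P)$ for $P\in\P$. For fixed $\xi$, a tile with $\xi\in J_P^\flat$ is determined by $Q_P$. Hence (b) gives, for $1<t<\infty$,
\begin{equation}\label{eq:JN}
\size(\P)\sim_t\sup_{(Q,\xi)}|Q|^{-1/t}\Big\|\Big(\sum_{P\in\P(Q,\xi)}|c_P|^2\one_{Q_P}\Big)^{1/2}\Big\|_{L^t}.
\end{equation}

\begin{lemma}\label{lem:cover}
Suppose that $\size(\P)\le\sigma$ and that each tile of $\P$ is covered by one of the tops $(Q_n,\xi_n)$. Then $\|W_{\P}\|_{L^r}^r\lesssim\sigma^r\sum_n|Q_n|$.
\end{lemma}

\begin{proof}
By (a) and \eqref{eq:JN}, the functions
\[ m_n:=\sup_{\ell>0}\Big|\sum_{P\in\P(Q_n,\xi_n),\ |Q_P|\ge\ell}c_Ph_{Q_P}\Big| \]
satisfy $\|m_n\|_{L^r}^r\lesssim\sigma^r|Q_n|$.

Fix $x$ and $I$, and consider the tiles $P\in\P$ with $x\in Q_P$ and $J_P\sqsubseteq I$, assuming that there are some. There is at most one of each scale. Let $P_0$ be the one with the shortest frequency interval, and let $(Q_n,\xi_n)$ cover $P_0$. Then $x\in Q_n$ and $\xi_n\in J_{P_0}\subset I$. We claim that the others are exactly the tiles
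\begin{equation}\label{eq:chain}
P\in\P(Q_n,\xi_n)\quad\text{with}\quad x\in Q_P\quad\text{and}\quad|J_{P_0}|<|J_P|\le|I|.
\end{equation}
Indeed, each of the others has $|J_P|\ge8|J_{P_0}|$, so $\xi_n\in J_{P_0}\subset J_P^\flat$ and $Q_P\subset Q_{P_0}\subset Q_n$. Conversely, if $P$ satisfies \eqref{eq:chain}, then the dyadic intervals $J_{P_0}$, $J_P$ and $I$ all contain $\xi_n$. Thus $J_{P_0}\subset J_P\subset I$, which forces $J_P\sqsubseteq I$. The claim gives
\[ \Big|\sum_{P\in\P:\,J_P\sqsubseteq I}c_Ph_{Q_P}(x)\Big|\le\sigma\one_{Q_n}(x)+2m_n(x). \]
Since $\xi_n\in I$, disjoint intervals $I$ use different indices $n$. Hence $W_{\P}^r\le\sum_n(\sigma\one_{Q_n}+2m_n)^r$, and we integrate.
\end{proof}

\begin{lemma}\label{lem:size}
We have $\size(\P_G)\lesssim\lambda$.
\end{lemma}

\begin{proof}
We use \eqref{eq:JN} with $t=u$. If the tree $\P_G(Q,\xi)$ is nonempty, then $Q$ contains a point at which $Mf\le M_uf\le\lambda$. For $P$ in this tree, the function $e^{-2\pi i\xi x}\Phi_P(x)$ satisfies the hypotheses of (c) with $R=Q_P$, because $\widehat{\Phi_P}(\xi)=0$ and $|\xi-a_{J_P}|\le|Q_P|^{-1}$. So $f\one_{3Q}$ contributes $\lesssim\|f\one_{3Q}\|_{L^u}\lesssim\lambda|Q|^{1/u}$ to the norm in \eqref{eq:JN}. The rest of $f$ contributes to $|c_P|$ at most a constant times
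\[ |Q_P|\int_{\R\setminus3Q}\frac{|f(y)|}{\dist(y,Q)^2}\ud y\lesssim\lambda\frac{|Q_P|}{|Q|}. \]
Summing over scales, its square function is $\lesssim\lambda\one_Q$.
\end{proof}

\subsection{Decomposition lemma}

\begin{lemma}\label{lem:decomposition}
If $\size(\P)\le\sigma$, there are finitely many tops $(Q_n,\xi_n)$ with $\sigma^2\sum_n|Q_n|\lesssim\|f\|_{L^2}^2$ such that the tiles of $\P$ covered by none of them form a set of size at most $\sigma/2$.
\end{lemma}

\begin{proof}
Let $\Xi:=\{a_{J_P}:P\in\P\}$. A nonempty tree can only grow if $\xi$ is replaced by the largest element of $\Xi$ not exceeding $\xi$. So sizes of subsets of $\P$ can be computed with $\xi$ in the finite set $\Xi$.

Start with $\P'=\P$. As long as $\size(\P')>\sigma/2$, choose a top $(Q_n,\xi_n)$, with $\xi_n\in\Xi$ as large as possible, whose tree $\T_n:=\P'(Q_n,\xi_n)$ satisfies $\sum_{P\in\T_n}|c_P|^2|Q_P|>\sigma^2|Q_n|/4$. Then delete from $\P'$ every tile that this top covers. The process ends, the sets $\T_n$ are disjoint, and $\xi_1\ge\xi_2\ge\cdots$. With $\T:=\bigcup_n\T_n$, put
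\[ \cE:=\sum_{P\in\T}|c_P|^2|Q_P|\ge\frac{\sigma^2}4\sum_n|Q_n|,\qquad\Psi:=\sum_{P\in\T}c_P\Phi_P. \]
Since $\cE=\langle f,\Psi\rangle\le\|f\|_{L^2}\|\Psi\|_{L^2}$, it suffices to prove that $\|\Psi\|_{L^2}^2\lesssim\cE$.

Write $P\prec P'$ if $J_P\subset J_{P'}^\sharp$. As scales differ by powers of $8$, this holds as soon as $|J_P|<|J_{P'}|$ and $J_P$ meets $J_{P'}^\sharp$. Hence $\langle\Phi_P,\Phi_{P'}\rangle=0$ unless $J_P=J_{P'}$, $P\prec P'$ or $P'\prec P$. Moreover, by the rapid decay of $\phi$,
\begin{equation}\label{eq:inner}
|\langle\Phi_P,\Phi_{P'}\rangle|\lesssim\int_{Q_{P'}}w_{Q_P}\qquad\text{if }|Q_{P'}|\le|Q_P|.
\end{equation}
By \eqref{eq:inner} and $2|c_Pc_{P'}|\le|c_P|^2+|c_{P'}|^2$, the pairs with $J_P=J_{P'}$ contribute $\lesssim\sum_{P\in\T}|c_P|^2\int w_{Q_P}\lesssim\cE$ to $\|\Psi\|_{L^2}^2$.

For the other pairs, observe that
\begin{equation}\label{eq:separation}
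P\in\T_n,\quad P'\in\T,\quad P\prec P'\quad\Longrightarrow\quad Q_{P'}\cap Q_n=\emptyset.
\end{equation}
Indeed, let $P'\in\T_m$. Then $\xi_m\in J_{P'}^\flat$ and $\xi_n\in J_{P'}^\sharp$, so $\xi_n>\xi_m$ and $n<m$. Thus $P'$ survived step $n$ although $\xi_n\in J_{P'}$, which means that $Q_{P'}\not\subset Q_n$. As $|Q_{P'}|<|Q_P|\le|Q_n|$, this proves \eqref{eq:separation}.

Next, for fixed $P$, the tiles $P'\in\T$ with $P\prec P'$ have pairwise disjoint spatial intervals. For two of the same scale this is clear, since they have the same frequency interval. If $P',P''$ are two of them with $|J_{P'}|<|J_{P''}|$, then $J_P\subset J_{P'}\cap J_{P''}^\sharp$, so $P'\prec P''$ and \eqref{eq:separation} applies to this pair.

By these two observations and \eqref{eq:inner}, the remaining pairs contribute at most a constant times
\[ \sigma^2\sum_n\sum_{P\in\T_n}\int_{\R\setminus Q_n}w_{Q_P}\le\sigma^2\sum_n\ \sum_{R\in\cG,\ R\subset Q_n}\int_{\R\setminus Q_n}w_R. \]
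The intervals $R\subset Q_n$ of a given length $\ell$ contribute $\lesssim\ell\sum_{j\ge1}j^{-2}$ to the inner sum. Summing over dyadic $\ell\le|Q_n|$, we get a total $\lesssim\sigma^2\sum_n|Q_n|\lesssim\cE$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:linear}}
By Lemma \ref{lem:size}, $\size(\P_G)\le C\lambda$. Apply Lemma \ref{lem:decomposition} with $\sigma_k=2^{-k}C\lambda$ for $k=0,1,\dots$, each time to the tiles not yet covered, and let $\P_k$ consist of those covered at step $k$. Tiles that are never covered have $c_P=0$. By Lemma \ref{lem:cover}, and since $r>2$,
\[ \|W_{\P_G}\|_{L^r}\le\sum_{k\ge0}\|W_{\P_k}\|_{L^r}\lesssim\sum_{k\ge0}\sigma_k^{1-2/r}\|f\|_{L^2}^{2/r}\lesssim\lambda^{1-2/r}\|f\|_{L^2}^{2/r}. \]
This is \eqref{eq:model}, so \eqref{eq:local} is proved.

Now let $|f|\le\one_E$ with $|E|<\infty$. For $\lambda=1$ the integral in \eqref{eq:local} is over all of $\R$, so $V^r_{\cD}$ is of restricted weak type $(r,r)$. For general $\lambda$, \eqref{eq:local} and the maximal theorem give
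\[ |\{V^r_{\cD}f>\tau\}|\lesssim(\lambda^{-u}+\tau^{-r}\lambda^{r-2})|E|,\qquad\tau>0. \]
The choice $\lambda^{r-2+u}=\tau^r$ yields restricted weak type $(p_u,p_u)$, where $p_u:=ru/(r-2+u)$ tends to $r'$ as $u\to1$. Given $r'<p<r$, take $u$ with $p_u<p$. The Marcinkiewicz theorem, in its restricted weak type form \cite[Chapter V, \S3]{SW}, bounds the sublinear operators $V^r_{\cI}$ on $L^p$ uniformly over finite $\cI\subset\cD$. Monotone convergence finishes the proof. \qed

\section{Application to bilinear multipliers}\label{sec:application}

Theorem \ref{thm:pointwise} also improves the multiplier result of \cite[\S3]{BV}, whose splitting into level sets we follow. Let $1\le\beta<2$, let $\Omega$ be a countable collection of possibly overlapping rectangles, and let $\sum_{\omega}|a_\omega|^\beta\le1$. Assume that each
\[ \Omega_n:=\{\omega\in\Omega:2^{-n-1}<|a_\omega|\le2^{-n}\},\qquad n\ge0, \]
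is a union of at most $N$ collections of disjoint rectangles. For dyadic squares this is what the Carleson condition of \cite{BV} guarantees.

Given $\beta<p,q<\infty$, choose $r$ with $\beta<r'<\min(2,p,q)$, and let $\cI$ be the family of sides of $\Omega$. Since $\#\Omega_n\le2^{\beta(n+1)}$, H\"older's inequality and \eqref{eq:pointwise} give
\[ \sum_{\omega\in\Omega}|a_\omega\pi_\omega(f,g)|\le\sum_{n\ge0}2^{-n}(\#\Omega_n)^{1/r'}N^{1/r}\,V^r_{\cI}f\,V^r_{\cI}g\lesssim N^{1/r}\,V^r_{\cI}f\,V^r_{\cI}g. \]
By \cite{OSTTW}, the multiplier $\sum_\omega a_\omega\pi_\omega$ therefore maps $L^p\times L^q$ to $L^s$, where $1/s=1/p+1/q$. In particular, the restriction $p,q<\beta'$ of \cite{BV} can be dropped.

\begin{thebibliography}{99}

\bibitem{BB}
C.~Benea and F.~Bernicot, \emph{A bilinear Rubio de Francia inequality for arbitrary squares}, Forum Math. Sigma \textbf{4} (2016), e26.

\bibitem{Bernicot}
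F.~Bernicot, \emph{$L^p$ estimates for non-smooth bilinear Littlewood--Paley square functions on $\R$}, Math. Ann. \textbf{351} (2011), 1--49.

\bibitem{BernicotStrips}
F.~Bernicot, \emph{On the boundedness for the bilinear quadratic functional given by arbitrary strips}, arXiv:2606.22134.

\bibitem{BV}
F.~Bernicot and M.~Vitturi, \emph{Bilinear Rubio de Francia inequalities for collections of non-smooth squares}, Publ. Mat. \textbf{64} (2020), 43--73; arXiv:1712.07983.

\bibitem{BV2}
F.~Bernicot and M.~Vitturi, \emph{A bilinear Rubio de Francia inequality for arbitrary rectangles}, arXiv:1808.06534.

\bibitem{Demeter}
C.~Demeter, \emph{A guide to Carleson's theorem}, Rocky Mountain J. Math. \textbf{45} (2015), 169--212; arXiv:1210.0886.

\bibitem{DLTT}
C.~Demeter, M.~Lacey, T.~Tao and C.~Thiele, \emph{Breaking the duality in the return times theorem}, Duke Math. J. \textbf{143} (2008), 281--355.

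\bibitem{DMT}
Y.~Do, C.~Muscalu and C.~Thiele, \emph{Variational estimates for the bilinear iterated Fourier integral}, arXiv:1605.00574.

\bibitem{FK}
A.~Fragkos and B.~Krause, \emph{A real-variable proof of the weak-type Carleson theorem}, arXiv:2612.43917.

\bibitem{FVbook}
P.~Friz and N.~Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem{FV}
P.~Friz and N.~Victoir, \emph{A note on higher dimensional $p$-variation}, Electron. J. Probab. \textbf{16} (2011), 1880--1899.

\bibitem{Lacey}
M.~Lacey, \emph{On bilinear Littlewood--Paley square functions}, Publ. Mat. \textbf{40} (1996), 387--396.

\bibitem{LT}
M.~Lacey and C.~Thiele, \emph{A proof of boundedness of the Carleson operator}, Math. Res. Lett. \textbf{7} (2000), 361--370.

\bibitem{MS}
C.~Muscalu and W.~Schlag, \emph{Classical and multilinear harmonic analysis}, Vols.~I and II, Cambridge University Press, 2013.

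\bibitem{OSTTW}
R.~Oberlin, A.~Seeger, T.~Tao, C.~Thiele and J.~Wright, \emph{A variation norm Carleson theorem}, J. Eur. Math. Soc. \textbf{14} (2012), 421--464.

\bibitem{Petermichl}
S.~Petermichl, \emph{Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 455--460.

\bibitem{RdF}
J.~L. Rubio de Francia, \emph{A Littlewood--Paley inequality for arbitrary intervals}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~2, 1--14.

\bibitem{SW}
E.~M. Stein and G.~Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, 1971.

\end{thebibliography}

\end{document}
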